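\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trdeg}{trdeg}
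\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Discriminants Modulo Squares]{Polynomials of Given Height with a Given Discriminant Modulo Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count monic integer polynomials of degree $n$ and height less than $H$ whose Galois group contains $A_n$ and whose discriminant has a given square-free part. We bound their number by $O_n(H^{3n/8+o(n)})$, uniformly in the square-free part. In particular this applies to polynomials with Galois group $A_n$, for which Ben-Porath has obtained the exponent $n/2+O(1)$ and conjectured $n/4+O(1)$. As in his work, the arithmetic input is the uniform Bombieri--Lang theorem. The new part is a bound for the dimension of families of rational curves along which the discriminant is a square.
\end{abstract}

\maketitle

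\section{Introduction}

\subsection{Motivation and background}

Let $\cI_n(H)$ be the set of monic irreducible $f\in\Z[x]$ of degree $n$ whose remaining coefficients are less than $H$ in absolute value. The discriminant $\Disc f$ has the same square-free part as the discriminant of the field generated by a root of $f$. For a square-free integer $u$, of either sign, let $T_n(H,u)$ be the number of $f\in\cI_n(H)$ for which this square-free part is $u$. Dietmann, Ostafe and Shparlinski~\cite{DOS} base their study of field discriminants on this quantity. Using the square sieve they show, for $n\ge5$, that
\begin{equation}
\label{eq:DOS}
T_n(H,u)\ll_{n,\varepsilon} H^{n-2n/(3n+3)+\varepsilon}.
\end{equation}

The case $u=1$ is the hard part of van der Waerden's problem, which asks for the number $E_n(H)$ of $f\in\cI_n(H)$ with Galois group different from $S_n$. Dietmann~\cite{Diet} obtained the exponent $n-2+\sqrt2+\varepsilon$ for $E_n(H)$, and Bhargava~\cite{Bha} obtained $n-1$. Smaller exponents have since been found by Anderson, Chow, Dietmann, Hokken, Koymans, Lemke Oliver, Sawin and Shusterman, and by Entin; see the account in~\cite[Section~1.1]{BP}. Very recently, using the uniform Bombieri--Lang theorem of Alp\"oge et al.~\cite{Alp}, Ben-Porath~\cite{BP} has proved
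\begin{equation}
\label{eq:BP}
E_n(H)\ll_n H^{\lceil n/2\rceil+1},\qquad n\ge6.
\end{equation}

For groups other than $A_n$ much more is known. The primitive groups different from $A_n$ and $S_n$ contribute $O_n(H^7)$ by~\cite[Theorem~1.3]{BP}. The groups with $r$ blocks of size $s$ contribute $O_{n,\varepsilon}(H^{r+s-1+\varepsilon})$ by a result of Bary-Soroker, Ben-Porath and Matei~\cite[Theorem~1.6]{BBM}. For the number $N_{A_n}(H)$ of $f\in\cI_n(H)$ with group $A_n$, however, there is a wide gap between~\eqref{eq:BP} and the lower bound $N_{A_n}(H)\gg_n H^{n/4}$ of~\cite[Theorem~1.2]{BBM}. Ben-Porath~\cite[Conjecture~1.5]{BP} conjectures that the true exponent is $n/4+O(1)$.

We do not prove this conjecture, but for large $n$ we close half of the gap, and we do so for all $u$ at once. Note that $n/2$ is a real barrier. The polynomials $g(x^2)$ with a suitable constant term form a linear space of dimension $n/2-1$ on which the discriminant is a square. Any argument going below $n/2$ therefore has to tell these apart from polynomials with a large Galois group.

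\subsection{Notation}

We write $A\ll B$ or $A=O(B)$ when $|A|\le cB$ for a constant $c$, which is absolute unless subscripts indicate otherwise. For $n\ge5$ we put
$$
\eta_n=\left(\frac{\log\log n}{\log n}\right)^{1/2}.
$$
Varieties are over $\C$ unless another field is named. A point is \emph{very general} if it avoids a suitable countable union of proper closed subsets.

\subsection{Counting results}

Let $T_n^*(H,u)$ be the number of polynomials counted by $T_n(H,u)$ whose Galois group contains $A_n$. Thus $T_n^*(H,1)=N_{A_n}(H)$.

\begin{theorem}
\label{thm:main}
There is an absolute constant $c$ such that for $n\ge5$, uniformly over square-free integers $u$,
$$
T_n^*(H,u)\ll_n H^{(3/8+c\eta_n)n}.
$$
In particular, $N_{A_n}(H)\ll_n H^{(3/8+c\eta_n)n}$.
\end{theorem}

Together with the bounds for the other groups, this gives the following improvement of~\eqref{eq:DOS} and~\eqref{eq:BP} for large $n$.

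\begin{cor}
\label{cor:odd}
There is an absolute constant $c$ with the following property. For $n\ge5$, all but $O_n(H^{(3/8+c\eta_n)n})$ of the polynomials counted by $T_n(H,u)$, or by $E_n(H)$, generate a field with a subfield of degree $2$ or $n/2$. In particular, for odd $n$ and uniformly in $u$,
$$
T_n(H,u)+E_n(H)\ll_n H^{(3/8+c\eta_n)n}.
$$
\end{cor}

Like~\eqref{eq:BP}, these results depend on the uniform Bombieri--Lang theorem, which we state as Lemma~\ref{lem:UBL}. According to~\cite[Remark~2.17]{BP}, its proof is at present available as a formal proof in Lean.

\subsection{Families of binary forms}
\label{sec:families}

Let $V_n$ be the space of complex polynomials of degree at most $n$. We view the points of $\PP^n=\PP(V_n)$ as binary forms, each with $n$ roots in $\PP^1$. Let $W_n\to\PP^n$ be the double cover $y^2=\Disc f$.

By a \emph{family} we mean an irreducible closed subvariety $Z\subseteq\PP^n$ on which $\Disc$ does not vanish identically. Its \emph{monodromy group} is the Galois group of its generic member over $\C(Z)$. We call $Z$ \emph{$k$-ruled} if the following holds for every $f\in Z$ with $\Disc f\ne0$ and every linear subspace $\Pi\ni f$ of codimension at most $k$: there is a nonconstant morphism $\PP^1\to W_n$ whose image in $\PP^n$ contains $f$ and lies in $Z\cap\Pi$. This forces $\dim Z>k$.

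Most of the paper is devoted to the next statement, which does not depend on~\cite{Alp}.

\begin{theorem}
\label{thm:geom}
Let $n\ge5$, and let $Z\subseteq\PP^n$ be a $k$-ruled family whose monodromy group contains $A_n$. Then
$$
k\le \left(\tfrac38+O(\eta_n)\right)n.
$$
\end{theorem}

A rational curve in $Z$ is a polynomial $F(t,x)$. If its discriminant in $x$ is a square, then at a typical branch point $F$ has either a triple root or two double roots $\xi,\xi'$. The proof has two main steps.

First we reduce to the case where $\xi$ and $\xi'$ are algebraically dependent. If they are independent, then fixing both of them reduces $k$ only slightly, but divides the degree of the family by almost $n$. We can start from a family of degree $n^{o(n)}$, so this can be done only $o(n)$ times. Along the way we keep track of how independent the roots are, and this keeps us away from the polynomials $g(x^2)$.

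Second, we show that the curves whose ramification points all lie on prescribed plane curves have very few moduli. Once $\xi$ and $\xi'$ are dependent, such plane curves are obtained by prescribing two polynomial sections of the tangent bundle, or of the conormal bundle, of $Z$. Counting the conditions that this imposes gives the bound.

The passage from Theorem~\ref{thm:geom} to Theorem~\ref{thm:main} is the slicing argument of~\cite{BP}, which we only need to make uniform in $u$.

\section{Preparations}

\subsection{Rational curves in linear sections}

A \emph{model} of a family $Z$ is a smooth projective variety $Y$ with a birational morphism onto an irreducible component of the preimage of $Z$ in $W_n$. We write $\pi:Y\to Z$ for the induced map and put $L=\pi^*\cO(1)$. A morphism $\gamma:\PP^1\to Y$ is \emph{free} if $\gamma^*T_Y$ is globally generated. We use the basic properties of free curves from~\cite[Section~II.3]{Kol}.

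\begin{lemma}
\label{lem:ruled}
Let $Z\subseteq\PP^n$ be a family.
\begin{enumerate}
\item[(i)] For $Z$ to be $k$-ruled, it is enough that the required curve exists for a very general pair $(f,\Pi)$ with $f\in Z\cap\Pi$ and $\operatorname{codim}\Pi=k$. The curves can then be chosen of bounded degree.
\item[(ii)] If $Z$ is $k$-ruled, then a model $Y$ has free curves $\gamma$ with $L\cdot\gamma$ arbitrarily large and $-K_Y\cdot\gamma\ge kL\cdot\gamma$.
\item[(iii)] Let $Z$ be $k$-ruled, let $g$ be a form of degree $e\le k$, and let $Z'\subseteq\PP^{n-e}$ be a family such that $gZ'$ is an irreducible component of $Z\cap g\PP^{n-e}$. Then $Z'$ is $(k-e)$-ruled.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Spaces of stable maps of genus $0$ and given degree are proper, and each point in the image of a nonconstant stable map lies on a nonconstant component. Hence the pairs $(f,\Pi)$ admitting a curve of degree at most $d$ form a closed set. If the union of these sets contains a very general pair, then one of them contains all pairs.

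(ii) For very general $\Pi$ of codimension $k$, the variety $\pi^{-1}(\Pi)$ is smooth with normal bundle $L^{\oplus k}$. It has a rational curve through a very general point. This curve is free on $\pi^{-1}(\Pi)$, hence on $Y$, and the inequality follows by adjunction. To increase $L\cdot\gamma$, compose with a finite map $\PP^1\to\PP^1$.

(iii) Take a very general $f'\in Z'$ and a subspace $\Pi'\ni f'$ of codimension $k-e$ in $\PP^{n-e}$. Choose forms $g_if_i'\in Z$ of nonzero discriminant with $g_i\to g$ and $f_i'\to f'$, and subspaces $\Pi'_i\ni f'_i$ with $\Pi_i'\to\Pi'$. Since $g_i\Pi_i'$ has codimension $k$, there is a rational curve of bounded degree through $g_if_i'$ in $Z\cap g_i\Pi'_i$ that lifts to $W_n$. After division by $g_i$ it lifts to $W_{n-e}$, because
$$
\Disc(g_if)=\Disc(g_i)\Res(g_i,f)^2\Disc(f).
$$
In the limit we get a rational curve through $f'$ in $\{f\in\Pi':gf\in Z\}$ that lifts to $W_{n-e}$. It lies in $Z'$, since $gf'$ is on no other component of $Z\cap g\PP^{n-e}$. Now apply~(i).
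\end{proof}

\subsection{Subfamilies of small degree}

A free curve $\gamma$ on $Y$ defines the degree $c_1(\cF)\cdot\gamma$ of a torsion-free sheaf $\cF$, and hence slopes and Harder--Narasimhan filtrations. Reflexive tensor products of semistable sheaves are semistable~\cite{GKP}. We also need the theorem of Campana and P\u{a}un~\cite[Theorem~1.1]{CP}: a foliation all of whose Harder--Narasimhan slopes are positive has algebraic leaves, and the closure of a general leaf is rationally connected.

The following degree estimate is in the spirit of those for Fano manifolds, see~\cite[Section~V.2]{Kol}.

\begin{lemma}
\label{lem:start}
Let $Z\subseteq\PP^n$ be a $k$-ruled family whose monodromy group contains $A_n$. Suppose that $0<\eta<1$ and $k>\eta n+3$. Then there is a $k_0$-ruled family $Z_0\subseteq Z$ with
$$
k_0\ge k-\eta n-2,\qquad \deg Z_0\le 2(2/\eta)^n,
$$
such that any $\dim Z_0$ roots of its generic member are algebraically independent.
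\end{lemma}

\begin{proof}
Take $Y$ and $\gamma$ as in Lemma~\ref{lem:ruled}(ii), and put $h=L\cdot\gamma$. Let $\cF$ be the largest term of the Harder--Narasimhan filtration of $T_Y$ whose slopes are all at least $\eta h$, and let $d$ be its rank. Then $\deg\cF\ge(k-\eta n)h$. The Lie bracket $\bigwedge^2\cF\to T_Y/\cF$ vanishes by comparison of slopes. So $\cF$ is a foliation, and its leaves are algebraic. Let $Z_0$ be the image of the closure of a very general leaf, so that $\dim Z_0=d$.

Let $\alpha_1,\ldots,\alpha_n$ be the roots of the generic member of $Z$. Consider the sets $I$ of size $d$ for which the forms $d\alpha_i$, $i\in I$, are independent on $\cF$. There is at least one. As $\cF$ is defined on $Y$, these sets are permuted by the Galois group over $\C(Y)$, which is $A_n$. Thus every set of size $d$ occurs, which proves the last assertion.

To bound the degree, let $V$ be the space of forms of degree $e$ on $\PP^n$. We work on the open set where $\cF$ is a subbundle, whose complement has codimension at least $2$. Filter $V\otimes\cO$ by the order of vanishing along the leaf through the varying point. The $j$th graded piece embeds in $\Sym^j\cF^\vee\otimes L^e$. Hence it has rank $r_j\le\binom{j+d-1}{d-1}$ and degree at most $r_j(e-j\eta)h$. These pieces make up a quotient of $V\otimes\cO$, whose rank $M=\sum r_j$ is the Hilbert function of $Z_0$ at $e$. Such a quotient has nonnegative degree, so $\sum jr_j\le Me/\eta$. It follows that
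$$
M\le2\sum_{j\le2e/\eta}r_j\le2\binom{\lfloor2e/\eta\rfloor+d}{d}.
$$
Letting $e\to\infty$ gives $\deg Z_0\le2(2/\eta)^d$.

Finally, let $k_0$ be the largest integer with $k_0+1<k-\eta n$. Let $\psi:Y\dashrightarrow\PP^{k_0}$ be given by a very general linear projection, and put $\cF'=\cF\cap\ker d\psi$. The sheaf $\cF/\cF'$ embeds in $\psi^*T_{\PP^{k_0}}$, which is globally generated of degree $(k_0+1)h$. Therefore $\deg\cF'>0$. The maximal destabilising subsheaf of the foliation $\cF'$ is then a foliation of positive slope. So through a very general point of $Y$ there is a rational curve that lies both in a leaf closure of $\cF$ and in a fibre of $\psi$. By Lemma~\ref{lem:ruled}(i), $Z_0$ is $k_0$-ruled.
\end{proof}

\subsection{Reduction along a divisor}

For points $\alpha_1,\ldots,\alpha_s$ of $\PP^1$ over an extension field of $\C$, put
$$
\nu(\alpha_1,\ldots,\alpha_s)=\mathbb E\bigl(\#I-\trdeg_\C\C(\alpha_i:i\in I)\bigr),
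$$
where the random set $I$ contains each index independently with probability $1/4$. For an irreducible subvariety $D\subseteq\PP^n$, let $\nu(D)$ be this quantity for the \emph{simple} roots of the generic member of $D$. For example, $\nu\gg n$ for the family of polynomials $g(x^2)$.

Now let $D$ be a prime divisor of a family $Z$ on which $\Disc$ vanishes. Let $e(D)$ be the sum of the multiplicities of the multiple roots of its generic member. We call $D$ \emph{loose} if two of these multiple roots are algebraically independent. We call $D$ \emph{$K$-tame} if
$$
e(D)\le K\qquad\text{and}\qquad\nu(D)\le\nu(Z)+K.
$$

\begin{lemma}
\label{lem:reduce}
Let $Z\subseteq\PP^n$ be $k$-ruled with $k\ge2K$, and suppose that $Z$ has a loose $K$-tame divisor. Then for some $e\le K$ there is a $(k-e)$-ruled family $Z'\subseteq\PP^{n-e}$ with
$$
\nu(Z')\le\nu(Z)+2K,\qquad \deg Z'\le\frac{K}{k-K}\deg Z.
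$$
\end{lemma}

\begin{proof}
Let $D$ be the divisor and put $e=e(D)$. Let $f$ be a very general point of $D$, and let $g$ be the factor of degree $e$ formed by its multiple roots. Near $f$, the set $Z\cap\{\Disc=0\}$ coincides with $D$, and the multiple roots are holomorphic functions on it. Choose a transcendence basis $\xi_1,\ldots,\xi_s$ among them, so that $2\le s\le K$.

Near $f$, the set $Z\cap g\PP^{n-e}$ is a fibre of $(\xi_1,\ldots,\xi_s)$ on $D$. Let $gZ'$ be its component through $f$. Then $Z'$ is $(k-e)$-ruled by Lemma~\ref{lem:ruled}(iii). Passing to the fibre lowers each transcendence degree by at most $s$, so $\nu(Z')\le\nu(D)+s\le\nu(Z)+2K$.

Having a double root at the point $\xi_1(f)$ is a linear condition. Let $D_1$ be the component through $f$ of the corresponding linear section of $Z$. Near $f$ it is a fibre of $\xi_1$ on $D$, so it has dimension $d=\dim Z-2$. By B\'ezout's inequality, $\deg D_1\le\deg Z$.

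Factoring out the roots $\xi_2,\ldots,\xi_s$ gives an irreducible variety
$$
X\subseteq(\PP^1)^{s-1}\times\PP^{n-s+1},
$$
which multiplication maps onto $D_1$ with degree at most $K^{s-1}$. The hyperplane class pulls back to $H_2+\ldots+H_s+L'$, the sum of the hyperplane classes of the factors. Moreover, a linearly embedded copy of $Z'$ is a component of a general fibre of $X\to(\PP^1)^{s-1}$. All these classes are nef, so
\begin{align*}
K^{s-1}\deg D_1&\ge(H_2+\ldots+H_s+L')^d\cdot X\\
&\ge d(d-1)\cdots(d-s+2)\,H_2\cdots H_s\,(L')^{d-s+1}\cdot X\\
&\ge(k-K)^{s-1}\deg Z'.
\end{align*}
Since $s\ge2$ and $k\ge2K$, the result follows.
\end{proof}

\subsection{Motion of the roots along a free curve}
\label{sec:motion}

The notation introduced here remains in force until the end of Section~\ref{sec:terminal}.

Let $Z$ be a family of dimension $m$ with model $Y$. Let $\cH$ be an irreducible component of the variety of free morphisms $\gamma:\PP^1\to Y$, and put
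$$
h=L\cdot\gamma,\qquad\delta=-K_Y\cdot\gamma,\qquad\cT=\gamma^*T_Y.
$$
We assume that $h\ge n$. The variety $\cH$ is smooth of dimension $\delta+m$, with tangent space $H^0(\cT)$, and the evaluation map $\PP^1\times\cH\to Y$ is smooth.

Choose a general coordinate $x$ on the line of roots, and then a very general $\gamma_0\in\cH$. This curve meets the reduced divisor $\pi^{-1}\{\Disc=0\}$ transversally, at very general points of its components, and not at $t=\infty$. We let $\gamma$ vary in a small analytic neighbourhood $\cH_0$ of $\gamma_0$, on which all the discrete data below are constant.

The map $\pi\circ\gamma$ is given by a polynomial $F(t,x)$ of bidegree $(h,n)$. Let $C$ be the normalisation of the curve $F=0$ in $\PP^1\times\PP^1$. It may be disconnected. The functions $t$ and $x$ on $C$ have degrees $n$ and $h$, and we write $x'=dx/dt=-F_t/F_x$.

Let $t_1,\ldots,t_b$ be the branch points of $t:C\to\PP^1$. By the choice of coordinate, $x$ is finite above them. Let $\iota_j$ be the sum of $e_P-1$ over the points $P$ above $t_j$, where $e_P$ is the ramification index. The order of $\Disc_xF$ at $t_j$ equals $\iota_j$ plus twice the sum of the delta invariants of $F=0$ above $t_j$. As $\Disc_xF$ is a square of degree $(2n-2)h$, each $\iota_j$ is even, and
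$$
2b\le\sum_j\iota_j\le2nh.
$$

Let $b_1$ be the number of $j$ for which $d\pi$ is not injective at $\gamma(t_j)$. Let $b_2$ be the number of $j$ for which $\Disc_xF$ has order at least $4$ at $t_j$. We call the remaining branch points \emph{ordinary}. Above an ordinary branch point the curve $F=0$ is smooth, and $F(t_j,x)$ has either two double roots $\xi_j\ne\xi_j'$ or one triple root $\xi_j=\xi_j'$. Its other roots are simple.

Each $t_j$ is holomorphic on $\cH_0$. Near a point $P$ above $t_j$, the roots have a Puiseux expansion
$$
x=X_P(s,\gamma),\qquad s^{e_P}=t-t_j(\gamma),
$$
which is holomorphic in $(s,\gamma)$. A dot denotes the derivative along a tangent vector to $\cH_0$. Differentiating the roots at fixed $t$ gives a meromorphic function $v$ on $C$, which we call the \emph{velocity}. Near $P$,
\begin{equation}
\label{eq:velocity}
v=\dot X_P-\dot t_j\,x'.
\end{equation}
Away from the fibres above the $t_j$, the only poles of $v$ are bounded by twice the polar divisor of $x$. The velocity determines the tangent vector. More generally, taking velocities identifies $\cT$ with a sheaf of meromorphic functions on $C$.

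\subsection{The tangent and conormal sheaves}

Put
\begin{equation}
\label{eq:G}
\begin{aligned}
\rho_1&=m+1,&\qquad G_1&=(m+1)h-\delta-b_1,\\
\rho_2&=n-m,&G_2&=(n-m+2)h-\delta-b_2.
\end{aligned}
\end{equation}
We write local sections of $V_n\otimes\cO_{\PP^1}$ as $q(t,x)$.

\begin{lemma}
\label{lem:sheaves}
For $i=1,2$ there is a subsheaf $\cM_i\subseteq V_n\otimes\cO_{\PP^1}$ of rank $\rho_i$ and degree at least $-G_i$, depending holomorphically on $\gamma\in\cH_0$, with the following properties.
\begin{enumerate}
\item[(i)] When $\gamma(t)$ is a general point of $Y$, the fibre of $\cM_i$ at $t$ is a subspace of $V_n$ depending only on $\gamma(t)$.
\item[(ii)] Let $t_j$ be ordinary. If $\xi_j\ne\xi_j'$, then there is $\lambda\ne0$ such that $q(t_j,\xi_j)=\lambda q(t_j,\xi_j')$ for all local sections $q$ of $\cM_i$. If $\xi_j=\xi_j'$, then there is $\lambda$ such that $q_x(t_j,\xi_j)=\lambda q(t_j,\xi_j)$ for all such $q$.
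\end{enumerate}
\end{lemma}

\begin{proof}
Consider the preimage of $\cT$ in the pulled-back Euler sequence
$$
0\longrightarrow\cO\longrightarrow V_n\otimes\cO(h)\longrightarrow(\pi\gamma)^*T_{\PP^n}\longrightarrow0.
$$
It has rank $m+1$ and degree $\delta$, and it fails to be saturated exactly where $d\pi$ is not injective. Let $\cM_1(h)$ be its saturation. The degree bound and~(i) follow.

A local section $q$ of $\cM_1$ has velocity $-q/F_x$. So by~\eqref{eq:velocity}, above an ordinary branch point $q$ is congruent modulo $F_x$ on $C$ to a constant multiple of $F_t$. Since $F_t\ne0$ at the ramification points, this gives~(ii).

To construct $\cM_2$, start with the sheaf on the $t$-line of functions on $C$ whose poles are bounded by twice the polar divisor of $x$. It has rank $n$, and by the Riemann--Roch and Riemann--Hurwitz formulas it has degree $2h-\frac12\sum\iota_j$. For each $t_j$ above which $F=0$ is singular we impose one further condition, as follows. Either two points of $C$ above $t_j$ have the same value of $x$, and we require our functions to agree at them, or some point has $dt=dx=0$, and we require their differentials to vanish there. Call the resulting sheaf $\cE_0$.

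The chosen singularities persist on $\cH_0$. Hence the functions $\dot X_P$ in~\eqref{eq:velocity} form a local section of $\cE_0$ at $t_j$. The same is true of $(t-t_j)x'=e_P^{-1}s\,\partial_sX_P$. Let $\cE$ be obtained from $\cE_0$ by adjoining $x'$ near each $t_j$. This raises the degree by at most $1$ for each $j$. Every $t_j$ has $\iota_j\ge2$, and those counted by $b_2$ have $\iota_j\ge4$ or lie below a singular point. Therefore
$$
\cT\subseteq\cE,\qquad\deg\cE\le2h-b_2.
$$

Write $F=\sum a_ix^i$ and $w_i=a_nx^i+\ldots+a_{n-i}$ for $0\le i<n$. Locally on the $t$-line the $w_i$ are regular functions on $F=0$, so they lie in $\cE$. By Euler's formula they form the basis dual to $x^{n-1},\ldots,x,1$ for the pairing $\Tr(vq/F_x)$. This pairing therefore embeds $\cE^\vee$ in $V_{n-1}\otimes\cO(h)$.

Let $\cM_2(h)$ be the annihilator of $\cT$ in $\cE^\vee$. It has rank $n-m$ and degree at least $\delta-\deg\cE$, which gives the degree bound. Property~(i) is again clear.

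If $q$ is a local section of $\cM_2$ at an ordinary $t_j$, then $\Tr(x'q/F_x)$ is regular there. Taking the residue gives
$$
\sum_{P\text{ above }t_j}\res_P\frac{q\,dx}{F_x}=0.
$$
Above $t_j$ the function $F_x$ has either simple zeros at $\xi_j$ and $\xi_j'$, or one double zero at $\xi_j$, and no others. This gives~(ii).
\end{proof}

A subsheaf of a trivial bundle has nonpositive degree, so $G_1,G_2\ge0$. These two inequalities correspond to the bounds behind~\eqref{eq:BP}, which Ben-Porath~\cite{BP} obtains from the dimension and from an invariant differential form.

\subsection{A rigidity lemma}

The proof of the next lemma rests on differentiating a polynomial relation, as in the usual Wronskian arguments.

\begin{lemma}
\label{lem:rigid}
Let $\cG\subseteq\cH_0$ be an irreducible analytic set on which $\gamma(\tau)=y$, for a fixed $\tau$ and a fixed very general point $y\in Y$. Let $\varphi\in\C(x)$ have degree $\kappa$, where $1\le\kappa\le n$. Let $J$ be a set of indices of ordinary branch points such that for each $j\in J$ one of the following holds throughout $\cG$:
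\begin{enumerate}
\item[(a)] the points $(t_j,\xi_j)$ and $(t_j,\xi_j')$ lie on a fixed plane algebraic curve, possibly reducible;
\item[(b)] $\xi_j\ne\xi_j'$ and $\varphi(\xi_j)=\varphi(\xi_j')$.
\end{enumerate}
Then
$$
\dim\cG\le b-\#J+O\bigl((\nu(Z)+\sqrt{\kappa n})h\bigr).
$$
\end{lemma}

\begin{proof}
We work at a general smooth point of $\cG$, and begin by removing two sets of indices from $J$.

First remove those $j$ for which $\xi_j$ or $\xi_j'$ is a pole or a critical point of $\varphi$. There are at most $3\kappa h$ of them.

Next, call a component of $C$ \emph{bad} if its general point has the same value of $(t,\varphi)$ as another point of $C$. Let $n_0$ be the total degree of the bad components over the $t$-line. Then at least $n_0$ of the roots of $\pi(y)$ share their value of $\varphi$ with another root, and we can pick at least $n_0/3$ disjoint pairs with equal values. The function $\varphi$ depends on $2\kappa+1$ parameters, and $y$ is very general. So if a set $I$ of roots contains $p$ of these pairs, then the corresponding generic roots have transcendence degree at most $\#I-p+2\kappa+1$. Taking expectations,
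$$
\nu(Z)\ge n_0/48-2\kappa-1.
$$
The bad components carry at most $2n_0h\ll(\nu(Z)+\kappa)h$ ramification points, and we remove the corresponding indices too.

Let $T$ be the space of velocities of tangent vectors to $\cG$ that satisfy $\dot t_j=0$ for all $j$ outside the reduced set $J$. It is enough to show that $\dim T\ll\sqrt{\kappa n}\,h$.

\smallskip
\emph{Claim. If $R\in T[z]$ and $R(\varphi)=0$ on $C$, then $R'(\varphi)$ is regular at every ramification point at which $\varphi$ is finite.}
\smallskip

Let $P$ be such a point, lying above $t_j$, say with $x(P)=\xi_j$. If $\dot t_j=0$ on $T$, then all elements of $T$ are regular at $P$ by~\eqref{eq:velocity}. So we may assume that $j\in J$. After a translation we may also assume that $\varphi(P)=0$, so that $\varphi$ is a local coordinate at $P$. Write $R=\sum v_iz^i$.

In case~(a), the linear forms $\dot t_j$ and $\dot\xi_j$ on $T$ are dependent, so $\dot\xi_j=c\,\dot t_j$ for some constant $c$. By~\eqref{eq:velocity}, for each $v\in T$ the function $v-\dot t_j(v)(c-x')$ vanishes at $P$. Put $r(z)=\sum\dot t_j(v_i)z^i$. Then $r(\varphi)(c-x')$ vanishes at $P$. Since $x'$ has a pole of order $e_P-1$, the polynomial $r$ vanishes to order at least $e_P$ at $0$. Hence $r'(\varphi)(c-x')$ is regular at $P$, and so is $R'(\varphi)$.

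In case~(b), use $z=\varphi$ as a coordinate at both ramification points, and write the two branches as $t=g_1(z)$ and $t=g_2(z)$. Along $\cG$, the functions $g_1,g_2$ have a common simple critical point $z_0=\varphi(\xi_j)$ and the same critical value. They are different, as we have removed the bad components. So near our general point of $\cG$ we have
$$
g_1-g_2=(z-z_0)^w\cdot(\text{unit})
$$
with a constant $w\ge2$. Differentiating this identity and the identity $g_1'(z_0)=0$, we find $\lambda\ne0$ such that
\begin{equation}
\label{eq:contact}
\dot g_1-\dot g_2\equiv\lambda\,\dot g_1'(0)\,z^{w-1}\pmod{z^w}
\end{equation}
for all tangent vectors to $\cG$.

On the branch $t=g_a(z)$ we have $\dot g_a=-g_a'(z)\varphi'(x)v$. Thus $v$ has at most a simple pole at $z=0$, and it is regular there exactly when $\dot g_a(0)=0$. Let $g_{a,i}$ be the value of $\dot g_a$ for $v=v_i$. The relation $R(\varphi)=0$ becomes
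$$
\sum_iz^ig_{a,i}=0,\qquad a=1,2.
$$
Subtracting these two equations and using~\eqref{eq:contact} gives $g_{1,0}'(0)=0$. The coefficient of $z$ in the first equation then gives $g_{1,1}(0)=0$, and~\eqref{eq:contact} gives $g_{2,1}(0)=0$. So $v_1$ is regular at both points, and hence so is $R'(\varphi)=v_1+2zv_2+\ldots$. This proves the claim.

Put $l=\lceil\sqrt{n/\kappa}\,\rceil$. Let $A$ be the space of functions on $C$ whose poles are bounded by twice the polar divisor of $x$ plus $l$ times that of $\varphi$. Since $C$ has at most $n$ components,
$$
\dim A\le2h+l\kappa h+n\ll\sqrt{\kappa n}\,h.
$$
Let $\cR_i$ be the space of $R\in T[z]$ of degree at most $i$ with $R(\varphi)=0$. We have $\cR_0=0$, so differentiation is injective on $\cR_i$. For $i\le l$, the claim shows that $R\mapsto R'(\varphi)$ maps $\cR_i$ to $A$, and its kernel embeds in $\cR_{i-1}$. By induction, $\dim\cR_l\le l\dim A$.

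On the other hand, the functions $R(\varphi)$ with $R\in T[z]$ and $\deg R\le l$ have, beyond the poles allowed in $A$, only poles bounded by the ramification divisor. They therefore span a space of dimension at most $\dim A+2nh$. Hence
$$
(l+1)\dim T\le(l+1)\dim A+2nh,
$$
and $\dim T\ll\sqrt{\kappa n}\,h$, as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:geom}}

\subsection{Families without loose tame divisors}
\label{sec:terminal}

No assumption on the monodromy group is made in the following statement.

\begin{prop}
\label{prop:terminal}
Let $K\ge1$, and let $Z\subseteq\PP^n$ be a $k$-ruled family with no loose $K$-tame divisor. Then
$$
k\le\left(\tfrac38+O(\varepsilon)\right)n,\qquad\text{where}\qquad\varepsilon=\frac1K+\frac{\nu(Z)}n+n^{-1/3}.
$$
\end{prop}

\begin{proof}
We may assume that $n$ is large and that $k\ge3n/8$. By Lemma~\ref{lem:ruled}(ii) we can choose $\cH$ in Section~\ref{sec:motion} with $\delta\ge kh$. Since $G_1,G_2\ge0$, we then have $\rho_1,\rho_2\ge n/3$.

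\smallskip
\emph{Step 1: few branch points are loose.}
For an ordinary $t_j$, let $D_j'$ be the component of $\pi^{-1}\{\Disc=0\}$ through $\gamma(t_j)$. As $d\pi$ is injective at that point, $D_j=\pi(D_j')$ is a prime divisor of $Z$. We show that
\begin{equation}
\label{eq:loose}
\#\{j:\ t_j\text{ is ordinary and }D_j\text{ is loose}\}\ll nh/K.
\end{equation}
By hypothesis, it is enough to count those $j$ for which $D_j$ is not $K$-tame. The order of $\Disc_xF$ at $t_j$ is at least $e(D_j)/2$. So $e(D_j)>K$ for at most $4nh/K$ values of $j$.

To control $\nu(D_j)$, let $\cT^0\subseteq\cT$ be the subsheaf of colength $b$ given by the conditions $\dot t_j=0$. At an ordinary $t_j$ its sections span the tangent space of $D_j'$. Let $\widetilde C\to\PP^1$ be the connected Galois cover, of degree $N$ say, whose function field is the splitting field of $F$. The roots become morphisms $\alpha_i:\widetilde C\to\PP^1$ of total degree $Nh$. By~\eqref{eq:velocity}, for each set $I$ of indices the velocities give a map of vector bundles
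$$
\psi_I:\cT^0|_{\widetilde C}\longrightarrow\bigoplus_{i\in I}\alpha_i^*T_{\PP^1}.
$$
Its generic rank is the transcendence degree of the corresponding roots on $Z$. For $Q\in\widetilde C$, let $d_I(Q)$ be the amount by which the rank drops at $Q$.

As $\cT$ is globally generated, the image of $\psi_I$ has degree at least $-Nb$. As the target is globally generated, the saturation of the image has degree at most $2Nh$. Therefore
$$
\sum_Qd_I(Q)\le N(b+2h).
$$

Let $Q$ lie above an ordinary $t_j$, and let $I'\subseteq I$ index the roots that are simple at $Q$. The rank of $\psi_{I'}$ at $Q$ is the transcendence degree of these roots on $D_j$. The cokernel of $\psi_{I'}$ at $Q$ is a quotient of that of $\psi_I$. Taking expectations, we obtain
$$
\nu(D_j)\le\nu(Z)+\mathbb E\,d_I(Q).
$$
There are at least $N/3$ points $Q$ above $t_j$. So $\nu(D_j)>\nu(Z)+K$ for at most $3(b+2h)/K$ values of $j$, and~\eqref{eq:loose} follows.

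Let $J$ be the set of $j$ for which $t_j$ is ordinary and $D_j$ is not loose. Then
\begin{equation}
\label{eq:J}
b-\#J\le b_1+b_2+O(nh/K).
\end{equation}
For each $j\in J$, the pair $(\xi_j,\xi_j')$ stays on a fixed irreducible curve $\Xi_j\subseteq\A^2$ as $\gamma$ varies in $\cH_0$. For a triple root we take $\Xi_j$ to be the diagonal.

\smallskip
\emph{Step 2: prescribing two sections.}
Let $(\cM,\rho,G)$ be either of the triples $(\cM_i,\rho_i,G_i)$. Put
$$
l=\left\lceil(G+n^{2/3}h)/\rho\right\rceil\le2h.
$$
The space $S_\gamma=H^0(\cM(l-1))$ consists of polynomials $q(t,x)$ of degree less than $l$ in $t$. Its dimension is constant on $\cH_0$, and by the Riemann--Roch formula
\begin{equation}
\label{eq:S}
\dim S_\gamma\ge\rho l-G\ge n^{2/3}h.
\end{equation}

Choose very general $\tau_1,\ldots,\tau_l\in\C$, and impose the $ml$ equations
$$
\gamma(\tau_i)=\gamma_0(\tau_i),\qquad i=1,\ldots,l.
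$$
By Lemma~\ref{lem:sheaves}(i), these fix the fibres of $\cM$ at the $\tau_i$. By interpolation, $S_\gamma$ then lies in a fixed space $U$ of dimension $\rho l$. By~\eqref{eq:S}, the quotients $U/S_\gamma$ form a vector bundle of rank at most $G$.

Now choose general $q_1,q_2\in S_{\gamma_0}$ and require also that $q_1,q_2\in S_\gamma$. This amounts to at most $2G$ further equations. Let $\cG$ be an irreducible component through $\gamma_0$ of the resulting analytic set. Then
\begin{equation}
\label{eq:lower}
\dim\cG\ge\delta-ml-2G\ge\delta-\left(2+\frac m\rho\right)G-O(n^{2/3}h).
\end{equation}

\smallskip
\emph{Step 3: applying the rigidity lemma.}
Let $r$ be the rank of $S_{\gamma_0}$ over $\C(t)$. We have $\dim S_{\gamma_0}\le rl$, so $r\ge n^{2/3}/2$. In particular, $q_1$ and $q_2$ are independent over $\C(t)$. The polynomials $q(\tau_1,x)$ with $q\in S_{\gamma_0}$ form a space of dimension $r$, and by L\"uroth's theorem their ratios generate a field $\C(\varphi)$. The map to $\PP^{r-1}$ that they define has degree $\kappa=\deg\varphi$ onto a curve of degree at least $r-1$. Hence
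$$
\kappa\le n/(r-1)\ll n^{1/3}.
$$

We check that every $j\in J$ satisfies~(a) or~(b) of Lemma~\ref{lem:rigid}. Consider the fixed polynomial
$$
B(t,x,z)=\frac{q_1(t,x)q_2(t,z)-q_1(t,z)q_2(t,x)}{x-z}.
$$
By Lemma~\ref{lem:sheaves}(ii), $B(t_j,\xi_j,\xi_j')=0$ throughout $\cG$. If $B$ does not vanish identically on $\A^1\times\Xi_j$, then $(t_j,\xi_j,\xi_j')$ is confined to a fixed curve, and~(a) holds.

Suppose that $B$ does vanish identically there. Then $\Xi_j$ is not the diagonal, because the Wronskian of $q_1,q_2$ in $x$ is nonzero. So $\xi_j\ne\xi_j'$, and there are two cases.

If both coordinates are nonconstant on $\Xi_j$, we use that $q_1,q_2$ are general. The same vanishing then holds for all pairs in $S_{\gamma_0}$. Setting $t=\tau_1$ shows that $\varphi(x)=\varphi(z)$ on $\Xi_j$, which is~(b).

If, say, $z=z_0$ is constant on $\Xi_j$, then the independence of $q_1,q_2$ forces $q_1(t,z_0)=0$ for all $t$. Thus $q_1(t_j,\xi_j')=0$, and then $q_1(t_j,\xi_j)=0$ by Lemma~\ref{lem:sheaves}(ii). So~(a) holds with the curve $q_1=0$.

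Lemma~\ref{lem:rigid} and~\eqref{eq:J} now give $\dim\cG\le b_1+b_2+O(\varepsilon nh)$. Comparing with~\eqref{eq:lower}, we obtain
\begin{equation}
\label{eq:key}
\delta\le\left(2+\frac m{\rho_i}\right)G_i+b_1+b_2+O(\varepsilon nh),\qquad i=1,2.
\end{equation}

\smallskip
\emph{Step 4: combining the two inequalities.}
Write
$$
\frac\delta{nh}=\frac38+w,\qquad\frac mn=\frac12+\sigma,\qquad\beta_i=\frac{b_i}{nh},\qquad\vartheta=\frac m{n-m}.
$$
Then $w\ge0$ and $\vartheta=(1+2\sigma)/(1-2\sigma)\ge1+4\sigma$. Substituting~\eqref{eq:G} in~\eqref{eq:key} with $i=1$ gives
\begin{equation}
\label{eq:one}
4w\le3\sigma-2\beta_1+\beta_2+O(\varepsilon).
\end{equation}
With $i=2$ it gives
$$
(3+\vartheta)\left(\tfrac38+w\right)\le\tfrac32-\sigma+\beta_1-(1+\vartheta)\beta_2+O(\varepsilon).
$$
The left-hand side is at least $\frac32+\frac32\sigma+3w$, so
\begin{equation}
\label{eq:two}
3w\le-\tfrac52\sigma+\beta_1-\beta_2+O(\varepsilon).
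\end{equation}
Five times~\eqref{eq:one} plus six times~\eqref{eq:two} is
$$
38w\le-4\beta_1-\beta_2+O(\varepsilon).
$$
Hence $w\ll\varepsilon$. Since $k\le\delta/h$, the proof is complete.
\end{proof}

\subsection{Concluding the proof}

We may assume that $n$ is large and that $k\ge3n/8$. Put $\eta=\eta_n$ and $K=\lceil1/\eta\rceil$, and take $Z_0$ and $k_0$ from Lemma~\ref{lem:start}. Then $\dim Z_0>k_0\ge n/3$. The random set $I$ has expected size $n/4$ and its size has variance $O(n)$, so
$$
\nu(Z_0)=\mathbb E\max\{\#I-\dim Z_0,0\}\ll\sqrt n.
$$

We apply Lemma~\ref{lem:reduce} repeatedly, obtaining $k_s$-ruled families $Z_s\subseteq\PP^{n_s}$. We continue for as long as $k_s\ge n/4$ and $Z_s$ has a loose $K$-tame divisor. Each step divides the degree by at least $\sqrt n$. Since $\deg Z_0\le2(2/\eta)^n$, the process stops after
$$
s\ll\frac{n\log(2/\eta)}{\log n}\ll\eta^2n
$$
steps. At that point
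$$
k_s\ge k-O(\eta n),\qquad n-O(\eta n)\le n_s\le n,\qquad\nu(Z_s)\ll\eta n.
$$
In particular $k_s\ge n/4$, so $Z_s$ has no loose $K$-tame divisor. Proposition~\ref{prop:terminal} gives $k_s\le3n/8+O(\eta n)$, and Theorem~\ref{thm:geom} follows.

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:odd}}

\subsection{Rational points on varieties of general type}

We use the uniform Bombieri--Lang theorem of Alp\"oge et al.~\cite{Alp} in the form given in~\cite[Theorem~2.16]{BP}.

\begin{lemma}
\label{lem:UBL}
For every $d$ there is a constant $C_d$ as follows. Let $N\le d$, and let $X\subseteq\overline\Q^N$ be defined by polynomials of degree at most $d$. Then $X\cap\Q^N$ is covered by at most $C_d$ irreducible closed subsets of $X$. Each of them is defined by polynomials of degree at most $C_d$, and is either a point or a positive-dimensional variety not of general type.
\end{lemma}

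We also need a result of Davidson and Wooley, see~\cite[Lemma~2.18]{BP}. For a projective variety $X$, let $\Sigma_d(X)$ be the union of its positive-dimensional irreducible subvarieties of degree at most $d$ that are not of general type.

\begin{lemma}
\label{lem:DW}
If $X$ is irreducible and of general type, then $\Sigma_d(X)$ is not dense in $X$. In a projective family of varieties $X_b$, the union of the sets $\Sigma_d(X_b)$ is a constructible subset of the total space.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

We follow the slicing method of~\cite[Section~3]{BP}. By Theorem~\ref{thm:geom}, there is an integer
$$
3\le k\le\left(\tfrac38+O(\eta_n)\right)n
$$
such that no family with monodromy group containing $A_n$ is $k$-ruled. A family with trivial monodromy group is not $k$-ruled either. Indeed, the roots are then rational functions on a model $Y$. For a general free curve $\gamma$, the bundle $\gamma^*T_Y$ embeds in $\bigoplus_i(\alpha_i\circ\gamma)^*T_{\PP^1}$, which is globally generated of degree $2L\cdot\gamma$. So $-K_Y\cdot\gamma\le2L\cdot\gamma$, and Lemma~\ref{lem:ruled}(ii) applies.

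Identify the monic polynomials with $\A^n\subseteq\PP^n$. Let $\cS$ be the set of those with integer coefficients whose Galois group contains $A_n$. We prove that every closed set $Z\subseteq\A^n$ contains $O_Z(H^{k+1})$ of the polynomials counted by $T_n^*(H,u)$, uniformly in $u$. The theorem is the case $Z=\A^n$.

By Noetherian induction, we may assume that $Z$ is irreducible and that $Z\cap\cS$ is dense in it. Then $Z$ is defined over $\Q$. We may also assume that $\dim Z>k+1$, since $Z$ has $O_Z(H^{\dim Z})$ integer points of height less than $H$.

Specialising at a smooth point of $Z$ in $\cS$ shows that the Galois group of the generic member over $\Q(Z)$ contains $A_n$. The monodromy group is a normal subgroup of it, so it is trivial or contains $A_n$. Hence the closure of $Z$ in $\PP^n$ is not $k$-ruled.

Let $Y$ be a model of this closure. For very general $\Pi$ of codimension $k$, the variety $Y_\Pi=\pi^{-1}(\Pi)$ is smooth and irreducible by Bertini's theorem. It is not uniruled, by Lemma~\ref{lem:ruled}(i). So $K_{Y_\Pi}$ is pseudo-effective by~\cite[Corollary~0.3]{BDPP}, and $K_{Y_\Pi}+L$ is big. By adjunction, a very general section of codimension $k+1$ is irreducible and of general type. The same then holds on a dense open set of such sections.

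Let $X$ be an irreducible component of
$$
\{(f,y)\in Z\times\A^1:\ y^2=\Disc f\}.
$$
If there are two components, they are exchanged by $y\mapsto-y$. By the above, we can choose integral linear forms $\ell=(\ell_1,\ldots,\ell_{k+1})$ in the coefficients of $f$ such that the slice $X_b=X\cap\{\ell=b\}$ is irreducible and of general type for all $b$ in a dense open set $B\subseteq\A^{k+1}$.

For square-free $u$ put
$$
X_{b,u}=\{(f,y):\ (f,\sqrt u\,y)\in X_b\}.
$$
A polynomial $f\in Z$ counted by $T_n^*(H,u)$ gives a rational point of $X_{\ell(f),u}$. The varieties $X_{b,u}$ are defined in degrees bounded independently of $b$ and $u$. So by Lemma~\ref{lem:UBL}, their rational points are covered by $O_Z(1)$ points and $O_Z(1)$ subvarieties not of general type, of degree at most some $d=d(Z)$.

The linear substitution $y\mapsto\sqrt u\,y$ takes these subvarieties into $\Sigma_d(\overline{X_b})$, where the bar denotes the projective closure. After shrinking $B$, Lemma~\ref{lem:DW} shows that the sets $X_b\cap\Sigma_d(\overline{X_b})$ with $b\in B$ lie in one proper closed subset of $X$. Let $Z_1$ be the union of its image in $Z$ with $Z\setminus\ell^{-1}(B)$. This is a proper closed subset of $Z$, and it does not depend on $u$.

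Outside $Z_1$, each of the $O_Z(H^{k+1})$ possible values of $\ell(f)$ accounts for $O_Z(1)$ polynomials. The induction hypothesis applies to $Z_1$, which completes the proof.

\subsection{Proof of Corollary~\ref{cor:odd}}

The polynomials in question whose group contains $A_n$ are covered by Theorem~\ref{thm:main}. Those with another primitive group number $O_n(H^7)$ by~\cite[Theorem~1.3]{BP}. Those whose group has $r\ge3$ blocks of size $s\ge3$ number $O_n(H^{n/3+3})$ by~\cite[Theorem~1.6]{BBM}, because $r+s\le n/3+3$. For the rest, either $r=2$ or $s=2$, which gives a subfield of degree $2$ or $n/2$.

\section{Concluding Comments}

The constant $3/8$ comes from the case $m=n/2$ of~\eqref{eq:key}, which then reads roughly $\delta\le3G$ with $G=nh/2-\delta$. One of the three copies of $G$ pays for fixing the points $\gamma(\tau_i)$, and the other two pay for the sections $q_1$ and $q_2$. Saving one copy would lead to the constant $1/3$, which for $E_n(H)$ is best possible when $3\mid n$. Saving two would lead to the conjectured constant $1/4$. We do not know how to make either saving.

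The error term $\eta_n n$ comes from Lemmas~\ref{lem:start} and~\ref{lem:reduce}, and we have not tried to optimise it. Because of this term, our results improve on~\eqref{eq:BP} only for large $n$.

\begin{thebibliography}{99}

\bibitem{Alp} L. Alp\"oge et al., `Uniform Bombieri--Lang', formal proof in Lean, 2026; quoted from~\cite[Theorem~2.16]{BP}.

\bibitem{BBM} L. Bary-Soroker, O. Ben-Porath and V. Matei, `Probabilistic Galois theory: the square discriminant case', {\it Bull. London Math. Soc.}, {\bf 56} (2024).

\bibitem{BP} O. Ben-Porath, `Enumerative Galois theory via uniform Bombieri--Lang', {\it Preprint}, 2026, arXiv:2612.46628.

\bibitem{Bha} M. Bhargava, `Galois groups of random integer polynomials and van der Waerden's conjecture', {\it Ann. Math.}, {\bf 201} (2025), 339--377.

\bibitem{BDPP} S. Boucksom, J.-P. Demailly, M. P\u{a}un and T. Peternell, `The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension', {\it J. Algebraic Geom.}, {\bf 22} (2013), 201--248.

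\bibitem{CP} F. Campana and M. P\u{a}un, `Foliations with positive slopes and birational stability of orbifold cotangent bundles', {\it Publ. Math. IH\'ES}, {\bf 129} (2019), 1--49.

\bibitem{Diet} R. Dietmann, `Probabilistic Galois theory', {\it Bull. London Math. Soc.}, {\bf 45} (2013), 453--462.

\bibitem{DOS} R. Dietmann, A. Ostafe and I. E. Shparlinski, `Discriminants of fields generated by polynomials of given height', arXiv:1909.00135.

\bibitem{GKP} D. Greb, S. Kebekus and T. Peternell, `Movable curves and semistable sheaves', {\it Int. Math. Res. Not.}, {\bf 2016} (2016), 536--570.

\bibitem{Kol} J. Koll\'ar, {\it Rational curves on algebraic varieties}, Springer, Berlin, 1996.

\end{thebibliography}

\end{document}
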